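\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\Scal}{\mathrm{Scal}^{g}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\E}{\mathcal{E}_{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Quaternionic scalar curvature, line bundles on twistor spaces
and vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $Z$ be the twistor space of a quaternionic manifold
$(M,Q)$ of dimension $4n\geq 8$. We attach a conformally covariant quadratic
form to every $Q$-hermitian metric. We prove that, if this form takes a
negative value, then no non-trivial holomorphic line bundle on $Z$ has a
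non-zero section, and we determine the sections in the borderline case.
Neither compactness nor a quaternionic-K\"ahler metric is assumed. A complete
quaternionic-K\"ahler manifold of negative scalar curvature satisfies our
condition exactly when its volume is finite. For zero scalar curvature we
find the kernel of every Penrose operator on $Q$ when the volume growth is
less than cubic; the exponent three is optimal. Finally, for an arbitrary
compact quaternionic manifold, only finitely many line bundles of each degree
have sections, and we give the sharp count for flat twists.\\

{\bf Key words and phrases:} quaternionic manifolds, twistor spaces,
Penrose operators, vanishing theorems, volume growth.

{\bf Mathematical Subject Classification:} 53C26, 53C28, 32L20.

\section{Introduction}

A quaternionic manifold $(M,Q)$ of dimension $4n\geq 8$ carries a bundle
$Q\subset\mathrm{End}(TM)$ of imaginary quaternions, which is parallel for
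some torsion-free connection. Such connections are called quaternionic. The
unit spheres of $Q$ form a complex manifold $\pi:Z\to M$, the twistor space,
and their tangent planes form a complex line bundle $\Theta$ over $Z$.

David \cite{david} classified the holomorphic structures of $\Theta$. In
particular, she showed that each self-dual quaternionic connection $D$ gives
one; we denote the resulting bundle by $\Theta_{D}$. She proved that
$H^{0}(Z,\Theta_{D}^{s})=0$ for all $s\geq 1$ under three hypotheses: $M$ is
compact; $M$ has a quaternionic-K\"ahler metric $g$ with $\Scal\leq 0$; and
$D$ is closed, and not exact if $\Scal=0$. She also proved a vanishing theorem
for the corresponding Penrose operators. In this paper we remove the
compactness, the quaternionic-K\"ahler condition and the restriction on the
holomorphic structure.

In Section \ref{svanishing} we define, for any $Q$-hermitian metric $g$, a
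function $q_{g}$ and the form $\E(\varphi)=\int(|d\varphi|^{2}+q_{g}\varphi^{2})$.
A non-zero solution of a Penrose equation expresses $\E$ as a sum of squares
(see Proposition \ref{identity}). Our first main result, Theorem \ref{main},
follows: if $\E$ takes a negative value, then every non-trivial holomorphic
line bundle on $Z$ has no sections, and in the borderline case the sections
are parallel for one distinguished connection. The theorem applies to compact
manifolds with no compatible quaternionic-K\"ahler metric, as an example shows.

In Section \ref{scomplete} we consider complete quaternionic-K\"ahler
manifolds, with no growth condition on the sections or on the connection. For
$\Scal<0$, the form $\E$ takes a negative value if and only if the volume is
finite (see Theorem \ref{complete}). In that case $Z$ has no divisors and the
isometry group of $M$ is finite. For $\Scal=0$ we determine all sections when
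$M$ is parabolic. For $\Theta_{D}$, and for all Penrose operators on $Q$, we
reach the optimal volume hypothesis $\liminf r^{-3}\Vol(r)=0$ (see Theorem
\ref{cubic}). We have not been able to reach this hypothesis for the remaining
line bundles. In Section \ref{sfinite} we drop all curvature assumptions. If
$M$ is compact, all but finitely many holomorphic structures of $\Theta^{s}$
have no sections (see Theorem \ref{finite}), and at most
$\binom{2n+2s+1}{2s}$ of the exceptions come from closed connections.

The model for Theorem \ref{main} is Gauduchon's theorem on compact self-dual
$4$-manifolds \cite{paul}, where $\E$ is the quadratic form of the conformal
Laplacian. In higher dimensions, the closest results known to us concern
compact quaternionic-K\"ahler manifolds. Pontecorvo \cite{ponte} determined
the algebraic dimension of $Z$ and the compatible complex structures (see also
\cite{amp}). Vanishing theorems for the cohomology of $Z$ and for related
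complexes are proved in \cite{sal,horan,nitta,sw,homma}. Non-compact examples
of finite volume with $\Scal<0$ come from lattices in simple Lie groups;
whether there are others is an open problem (see \cite{crt}).

\section{Basic facts on quaternionic manifolds}\label{basic}

Manifolds are connected and $n\geq 2$. We write $\{J_{1},J_{2},J_{3}\}$ for a
local admissible basis of $Q$, with $J_{1}J_{2}=J_{3}$; it is orthonormal for
the natural metric of $Q$. A bilinear form is $Q$-hermitian if it is invariant
under each $J_{i}$. Every quaternionic manifold has $Q$-hermitian metrics. For
such a metric $g$, we denote by $\nabla^{g}$ the Levi-Civita connection and by
$\{e_{a}\}$ an orthonormal frame. We put $\Delta=\dv d$, and integrals over
$M$ are taken with respect to the volume form of $g$.

\subsection{Quaternionic connections}

We use the following facts from \cite{alek}, in the conventions of
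\cite[Section 2.1]{david}. If $D$ is a quaternionic connection, the others are
$D+S^{\alpha}$, where $\alpha\in\Omega^{1}(M)$ and
$$
S_{X}^{\alpha}=\alpha(X)\mathrm{Id}+\alpha\otimes X
-\sum_{i}\left[\alpha(J_{i}X)J_{i}+(\alpha\circ J_{i})\otimes J_{i}X\right].
$$
In particular,
\begin{equation}\label{S}
[S^{\alpha}_{X},A]=-\sum_{i}\alpha(J_{i}X)[J_{i},A]\quad (A\in Q),\qquad
\tr\, S^{\alpha}_{X}=4(n+1)\alpha(X).
\end{equation}
The two connections are {\it equivalent} if $\alpha$ is exact. A connection is
{\it exact} if it preserves a volume form. If $D$ is exact, then
$D+S^{\alpha}$ is {\it closed} when $d\alpha=0$, and {\it self-dual} when
$d\alpha$ is $Q$-hermitian. The curvature of $D$ acts on $Q$ as
$\frac12\sum_{j}\Omega_{j}\,\mathrm{ad}J_{j}$, where
$$
\Omega_{j}(X,Y)=2\left(\eta(X,J_{j}Y)-\eta(Y,J_{j}X)\right)
$$
and the bilinear form $\eta$ is a linear function of the Ricci tensor of $D$.

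Fix a $Q$-hermitian metric $g$ and put $\kappa_{g}(D):=2\tr_{g}\eta$. The
numbers
$$
m_{ij}:=\sum_{a}\Omega_{j}(e_{a},J_{i}e_{a})=4\sum_{a}\eta(e_{a},J_{j}J_{i}e_{a})
$$
satisfy
\begin{equation}\label{m}
m_{ii}=-2\kappa_{g}(D),\qquad m_{ij}=-m_{ji}\quad(i\neq j).
\end{equation}
By (\ref{S}), passing to $D+S^{\alpha}$ adds to $\Omega_{1}(X,Y)$ the term
$$
2(D_{Y}\alpha)(J_{1}X)-2(D_{X}\alpha)(J_{1}Y)
+4\alpha(J_{2}X)\alpha(J_{3}Y)-4\alpha(J_{3}X)\alpha(J_{2}Y).
$$
Therefore
\begin{equation}\label{change}
\kappa_{g}(D+S^{\alpha})=\kappa_{g}(D)-2\tr_{g}(D\alpha)-4|\alpha|^{2}.
\end{equation}
Since $\sum_{a}S^{\alpha}_{e_{a}}e_{a}=-4\alpha^{\sharp}$, there is exactly
one quaternionic connection $D^{g}$ such that
$\sum_{a}(D^{g}-\nabla^{g})_{e_{a}}e_{a}=0$. We call
$q_{g}:=\kappa_{g}(D^{g})$ the {\it quaternionic scalar curvature} of $g$. As
$\tr_{g}(D^{g}\alpha)=\dv\alpha$, relation (\ref{change}) becomes
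\begin{equation}\label{riccati}
\kappa_{g}(D^{g}+S^{w/2})=q_{g}-\dv w-|w|^{2},\qquad w\in\Omega^{1}(M).
\end{equation}
The metric is quaternionic-K\"ahler if $\nabla^{g}$ preserves $Q$; we allow
$\Scal=0$. Then $g$ is Einstein, $D^{g}=\nabla^{g}$, and
\begin{equation}\label{qk}
\eta=\frac{\Scal}{16n(n+2)}\,g,\qquad q_{g}=\frac{\Scal}{2(n+2)}.
\end{equation}

\subsection{Twistor theory of quaternionic manifolds}

The twistor lines $Z_{p}=\pi^{-1}(p)$ are rational curves with normal bundle
$\mathcal N=\mathcal O(1)^{2n}$ \cite{salamon}. The {\it degree} of a line
bundle on $Z$ is its degree on these curves. The fiber $\Theta_{J}$ is
$J^{\perp}\subset Q$, with complex structure $A\mapsto JA$, and $\Theta$ has
degree $2$. A quaternionic connection $D$ induces a connection on
$\Theta\subset\pi^{*}Q$ by orthogonal projection. When $D$ is self-dual, its
$(0,1)$-part is a holomorphic structure \cite[Proposition 1]{david}, and this
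defines $\Theta_{D}$.

If a complex vector bundle $F\to M$ has a connection with $Q$-hermitian
curvature, then $\pi^{*}F$ is holomorphic. Conversely, by the Ward
correspondence \cite{salamon,capria}, every holomorphic line bundle of degree
zero arises in this way, and its holomorphic sections are the pull-backs of
the parallel sections of $F$. We call $F$ an {\it instanton} if, in addition,
it has a parallel hermitian metric.

\section{A Penrose transform}\label{spenrose}

Let $s\geq 1$ and $k=2s$. Let $V_{k}$ be the hermitian bundle associated to
$Q$ by the irreducible representation of $SO(3)$ of dimension $k+1$, so that
$V_{2}=Q\otimes\mathbb C$. Fix an instanton $F$ of any rank and put
$V=V_{k}\otimes F$. A quaternionic connection $D$ induces a unitary connection
on $V$, also denoted by $D$. The elements $J_{i}$ act on $V$ by skew-hermitian
endomorphisms $\rho_{i}$, with $\sum_{i}\rho_{i}^{2}=-k(k+2)$. They act on
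$T^{*}M$ by $\gamma\mapsto-\gamma\circ J_{i}$.

Following \cite{paul,david}, we use the conformal weight operator
$$
(B\xi)(X)=-\sum_{i}\rho_{i}\,\xi(J_{i}X),\qquad \xi\in T^{*}M\otimes V .
$$
It is parallel for every $D$. The bundle $T^{*}M\otimes V$ has two isotypic
components under $Q$, of highest weights $k+1$ and $k-1$. On the component of
highest weight $l$, comparison of Casimir operators gives
$2B=3+k(k+2)-l(l+2)$. Thus $B=-k$ on the first component and $B=k+2$ on the
second. The {\it Penrose operator} $P^{D}$ is the first component of $D$, so
that
$$
P^{D}\sigma=0\quad\Longleftrightarrow\quad BD\sigma=(k+2)D\sigma .
$$

\begin{lem}\label{gauge}
If $P^{D}\sigma=0$, $u$ is a real function and $D'=D+S^{du}$, then
$P^{D'}(e^{ku}\sigma)=0$.
\end{lem}

\begin{proof}
By (\ref{S}), $D'(e^{ku}\sigma)=e^{ku}\left(D\sigma+(B+k)(du\otimes\sigma)\right)$,
and we have $(B-k-2)(B+k)=0$.
\end{proof}

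The next statement is a form of the transforms in \cite{sal,nitta,david}.

\begin{prop}\label{penrose}
If $D$ is self-dual, then $H^{0}(Z,\Theta_{D}^{s}\otimes\pi^{*}F)$ is
isomorphic to the kernel of $P^{D}$ on $V$.
\end{prop}

\begin{proof}
The fiber $\Theta^{s}_{J}$ is the eigenline of $J$ in $V_{k}$ with eigenvalue
$ik$. By the Borel--Weil theorem, orthogonal projection onto these lines
identifies the sections $\sigma$ of $V$ with the sections $\tilde\sigma$ of
$\Theta^{s}\otimes\pi^{*}F$ which are holomorphic along the twistor lines. The
horizontal derivative of $\tilde\sigma$ is the projection of $D\sigma$. On the
$(0,1)$-forms of $J$, the element $J$ acts by $i$. Hence
$\bar\partial\tilde\sigma=0$ at $J$ if and only if $D\sigma$ is orthogonal to
the eigenspace of $J$ with eigenvalue $i(k+1)$. As $J$ varies, these
eigenspaces span the component of highest weight $k+1$.
\end{proof}

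\begin{lem}\label{bundles}
Every holomorphic line bundle $L$ of degree $2s>0$ on $Z$ is isomorphic to
$\Theta^{s}_{D}\otimes\pi^{*}F$, for a self-dual connection $D$ and an
instanton $F$ of rank one.
\end{lem}

\begin{proof}
The argument is that of \cite[Theorem 3]{david}. Choose an exact connection
$D_{1}$. Then $L=\Theta_{D_{1}}^{s}\otimes\pi^{*}F$, where the connection of
$F$ has $Q$-hermitian curvature. Write this connection as a unitary connection
plus a real $1$-form $a$. The curvature of the unitary connection and $da$ are
then both $Q$-hermitian. By (\ref{S}), adding $S^{\alpha}$ to $D_{1}$ adds
$-k(\pi^{*}\alpha)^{0,1}$ to the holomorphic structure of $\Theta^{s}$. So we
can remove $a$ by taking $D=D_{1}+S^{-a/k}$.
\end{proof}

\section{A vanishing theorem}\label{svanishing}

In this section $g$ is any $Q$-hermitian metric, not necessarily complete, and
$D$ is any quaternionic connection. The first lemma extends the computation
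made in \cite[Section 5]{david}.

\begin{lem}\label{weitz}
For every section $\sigma$ of $V$,
$$
\tr_{g}D(BD\sigma)=-\tfrac12k(k+2)\,\kappa_{g}(D)\,\sigma+K\sigma ,
$$
where $K$ is a skew-hermitian endomorphism of $V$.
\end{lem}

\begin{proof}
The tensor $\sum_{a}e_{a}\otimes J_{i}e_{a}$ is skew-symmetric and $D$ is
torsion-free. The curvature of $F$ is $Q$-hermitian, so its contraction with
this tensor is zero. Thus
$$
\tr_{g}D(BD\sigma)=-\sum_{i,a}\rho_{i}D^{2}_{e_{a},J_{i}e_{a}}\sigma
=-\frac12\sum_{i,a}\rho_{i}R_{e_{a},J_{i}e_{a}}\sigma
=-\frac14\sum_{i,j}m_{ij}\rho_{i}\rho_{j}\sigma .
$$
By (\ref{m}), the diagonal terms give the stated multiple of $\sigma$. The
other terms combine into commutators $[\rho_{i},\rho_{j}]$, which are
skew-hermitian.
\end{proof}

\begin{lem}\label{zeros}
The zero set $N$ of a non-zero solution of $P^{D}\sigma=0$ lies in a countable
union of submanifolds of codimension two.
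\end{lem}

\begin{proof}
We use the argument of B\"ar \cite{bar}. By Lemma \ref{weitz},
$\tr_{g}D^{2}\sigma$ is a linear function of $\sigma$. By Aronszajn's theorem
\cite{aron}, $\sigma$ vanishes to a finite order $l$ at each $p\in N$. In local
coordinates, its leading Taylor polynomial solves the Penrose equation with
coefficients frozen at $p$, and so do the derivatives of this polynomial. Hence
some derivative $\partial^{\gamma}\sigma$ of order $l-1$ vanishes at $p$, and
its differential $\xi\neq 0$ at $p$ satisfies $B\xi=(k+2)\xi$.

If $\xi$ had real rank one, we could write $\xi=a\otimes v$ with $a$ a real
covector. Then $B\xi=-\sum_{i}(a\circ J_{i})\otimes\rho_{i}v$ would be
orthogonal to $\xi$, which is impossible. So $p$ is a regular zero of a pair of
real components of $\partial^{\gamma}\sigma$. There are countably many such
pairs in a countable atlas.
\end{proof}

From now on, a {\it test function} is a real Lipschitz function with compact
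support. For a test function $\varphi$ we put
$$
\E(\varphi):=\int_{M}\left(|d\varphi|^{2}+q_{g}\varphi^{2}\right).
$$

\begin{prop}\label{identity}
Let $D=D^{g}+S^{\alpha}$ and let $\sigma$ be a non-zero solution of
$P^{D}\sigma=0$. On $U=M\setminus N$ define
$$
\hat\sigma=\frac{\sigma}{|\sigma|},\qquad
w=2\alpha-\frac2k\,d\log|\sigma|,\qquad \hat D=D^{g}+S^{w/2}.
$$
Then $w$ and $\hat D\hat\sigma$ are locally square integrable on $M$, and for
all test functions $\psi$ and $\varphi$,
\begin{align}
\int_{M}\left(q_{g}\psi+\la d\psi,w\ra-\psi|w|^{2}\right)
&=\frac2k\int_{M}\psi|\hat D\hat\sigma|^{2},\label{weak}\\
\E(\varphi)&=\int_{M}\Big(|d\varphi-\varphi w|^{2}
+\frac2k\,\varphi^{2}|\hat D\hat\sigma|^{2}\Big).\label{squares}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{gauge}, $P^{\hat D}\hat\sigma=0$ on $U$. Since
$|\hat\sigma|=1$, Lemma \ref{weitz} gives
$$
0=\tfrac12\tr_{g}\hat Dd|\hat\sigma|^{2}
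=|\hat D\hat\sigma|^{2}-\tfrac k2\,\kappa_{g}(\hat D).
$$
Using (\ref{riccati}) we obtain
\begin{equation}\label{pointwise}
q_{g}-\dv w-|w|^{2}=\frac2k|\hat D\hat\sigma|^{2}\quad\mbox{on }U.
\end{equation}
This proves (\ref{weak}) for $\psi$ supported in $U$. Relation (\ref{squares})
is (\ref{weak}) with $\psi=\varphi^{2}$.

By Lemma \ref{zeros}, $N$ has measure zero and $W^{1,2}$-capacity zero
\cite[Section 4.7]{evans}. So, given a compact set $C$, there are smooth
functions $0\leq\chi_{j}\leq1$ which vanish near $N\cap C$, tend to $1$ almost
everywhere on $C$, and satisfy $\int_{C}|d\chi_{j}|^{2}\to0$. Let $\varphi$ be
supported in $C$. The sequence $\E(\varphi\chi_{j})$ is bounded, so
(\ref{squares}) for $\varphi\chi_{j}$ and Fatou's lemma show that $\varphi w$
and $\varphi\hat D\hat\sigma$ belong to $L^{2}$. We can now apply (\ref{weak})
to $\psi\chi_{j}$ and pass to the limit.
\end{proof}

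For a compatible complex structure on a quaternionic-K\"ahler manifold,
(\ref{pointwise}) is the identity for the Lee form used in \cite{amp}. The way
we integrate it is the one familiar from \cite{fcs}.

We say that $g$ has {\it negative type} if $\E(\varphi)<0$ for some test
function $\varphi$. We say that $g$ has {\it zero type} if there are a smooth
function $\varphi_{0}>0$ with $\Delta\varphi_{0}=q_{g}\varphi_{0}$ and test
functions $\chi_{j}$, eventually equal to $1$ on each compact set, such that
$\int\varphi_{0}^{2}|d\chi_{j}|^{2}\to0$. In this case we put
$D_{0}:=D^{g}+S^{\frac12d\log\varphi_{0}}$. When $M$ is compact, the two
conditions say that the first eigenvalue of $-\Delta+q_{g}$ is negative,
respectively zero.

\begin{thm}\label{main}
Let $(M,Q)$ be a quaternionic manifold with a $Q$-hermitian metric $g$. Let
$D$ be any quaternionic connection, $F$ any instanton and $s\geq1$.

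(i) If $g$ has negative type, then $P^{D}$ has zero kernel on
$V_{2s}\otimes F$. Moreover, $H^{0}(Z,L)=0$ for every non-trivial holomorphic
line bundle $L$. In particular, $Z$ has no divisors and no non-constant
meromorphic functions.

(ii) If $g$ has zero type, then $P^{D}$ has zero kernel on $V_{2s}\otimes F$
unless $D=D_{0}+S^{du}$ for a function $u$. In that case the kernel consists
of the sections $e^{2su}\sigma_{0}$ with $D_{0}\sigma_{0}=0$.
\end{thm}

\begin{proof}
(i) By (\ref{squares}), a non-zero solution would force $\E\geq0$. Now let $L$
have a non-zero section. Its degree is not negative. If the degree is zero, the
section comes from a parallel section on $M$, so it has no zeros and $L$ is
trivial. If the degree is positive, the square of the section gives a non-zero
solution of a Penrose equation, by Lemma \ref{bundles} and Proposition
\ref{penrose}; this is impossible. Holomorphic functions on $Z$ are constant,
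so the last assertion follows.

(ii) Let $\sigma$ be a non-zero solution. Integration by parts gives
$\E(\varphi_{0}\chi_{j})=\int\varphi_{0}^{2}|d\chi_{j}|^{2}$, which tends to
zero. By (\ref{squares}), $w=d\log\varphi_{0}$ and $\hat D\hat\sigma=0$ on $U$.
In particular, $d\log|\sigma|$ is the restriction of a smooth form on $M$.
Hence $|\sigma|$ cannot tend to zero along a path of finite length in $U$, and
so $U=M$. With $u=\frac1k\log|\sigma|$ we get $D=D_{0}+S^{du}$,
$\sigma=e^{ku}\hat\sigma$ and $D_{0}\hat\sigma=0$. The converse follows from
Lemma \ref{gauge}.
\end{proof}

By Lemma \ref{bundles}, part (ii) determines the sections of every line bundle
of positive even degree, hence of every holomorphic structure of $\Theta^{s}$.\\

{\bf Remark:} Relation (\ref{riccati}) shows that
$\int\kappa_{g}(D^{g}+S^{w/2})\varphi^{2}=\E(\varphi)-\int|d\varphi-\varphi w|^{2}$.
For smooth $\varphi$, taking $w=\varphi\,d\varphi/(\varphi^{2}+\varepsilon)$
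gives $\E(\varphi)=\sup_{D}\int\kappa_{g}(D)\varphi^{2}$. It follows that
$\mathcal E_{e^{2u}g}(\varphi)=\E(e^{(2n-1)u}\varphi)$. Thus negative type is a
property of the conformal class, as in dimension four.\\

{\bf Example:} We construct compact manifolds of negative type which have no
compatible quaternionic-K\"ahler metric. Regard the $2\times2$ quaternionic
matrices as a right $\mathbb H$-module, with projective space $\mathbb HP^{3}$.
The classes of invertible matrices form an open set $W=G/Sp(1)$, where
$G=SL(2,\mathbb H)$ acts on the left. Let $M=\Gamma\backslash W$, with
$\Gamma\subset G$ a torsion-free cocompact lattice. Near the class of the
identity we use the affine chart
$$
1+X,\qquad X=\begin{pmatrix}x&y+z\\ y-z&-x\end{pmatrix},\qquad x,y,z\in\mathbb H .
$$
Let $f$ be the reciprocal of the Dieudonn\'e determinant of $1+X$. Then
$$
f=\exp\left(-\mathrm{Re}\,\tr\log(1+X)\right)
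=1+\mathrm{Re}(x^{2}+y^{2}-z^{2})+O(|X|^{3}).
$$
The determinant is $G$-invariant and homogeneous of degree two, so $f^{8}$
times the Lebesgue form of the chart is a $G$-invariant volume form. By
(\ref{S}), the quaternionic connection $D$ which preserves it is the flat
connection plus $S^{\frac12d\log f}$. Let $g$ be the $G$-invariant metric which
equals $|x|^{2}+|y|^{2}+\frac14|z|^{2}$ at $X=0$. By (\ref{change}), at this
point
$$
\kappa_{g}(D)=-\tr_{g}\mathrm{Hess}f=4+4-16=-8 .
$$
Conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
and by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ preserves
$Q$, $g$ and $D$. These maps send $(x,y,z)$ to $(x,-y,-z)$ and $(-x,y,-z)$, so
together they fix no non-zero covector at $X=0$. Therefore $D=D^{g}$, and
$q_{g}\equiv-8$ by homogeneity. So $M$ has negative type.

Since $M$ is locally isomorphic to $\mathbb HP^{3}$, a compatible
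quaternionic-K\"ahler metric would make it a quaternionic space form. Its
universal cover would then be compact or contractible. But $W$ is non-compact
and homotopy equivalent to $Sp(2)/Sp(1)$.

\section{Complete quaternionic-K\"ahler manifolds}\label{scomplete}

In this section $(M,Q,g)$ is complete and quaternionic-K\"ahler. We denote by
$M_{r}$ the ball of radius $r$ about a fixed point, and by $\Vol(r)$ its
volume. Recall that $M$ is {\it parabolic} if there are test functions
$\chi_{j}$, eventually equal to $1$ on each compact set, with
$\int|d\chi_{j}|^{2}\to0$. This holds when $\Vol(r)=O(r^{2})$.

For quotients of quaternionic hyperbolic space, the following gap is due to
Kostant and Corlette (see \cite{corlette} and the introduction of \cite{klz}).
Its proof uses a Weitzenb\"ock formula of the kind studied in \cite{sw,homma}.

\begin{lem}\label{gap}
If $\Scal<0$, then the spectrum of $-\Delta$ on $L^{2}(M)$ does not meet the
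interval $(0,|q_{g}|)$.
\end{lem}

\begin{proof}
We normalize $\Scal=-16n(n+2)$, so that $q_{g}=-8n$. The curvature of $T^{*}M$
is the sum of the $Q$-part and a $Q$-hermitian $2$-form with values in
$\mathfrak{sp}(n)$. So the proof of Lemma \ref{weitz} applies to $V=T^{*}M$,
with $k=1$. Let $f\in C_{c}^{\infty}(M)$, $H=\nabla^{g}df$, and let $H^{+}$ be
the $Q$-hermitian part of $H$. Then $BH=4H^{+}-H$. Lemma \ref{weitz} and
Bochner's formula give
$$
\int\left(4|H^{+}|^{2}-|H|^{2}\right)=-12n\int|df|^{2},\qquad
\int|H|^{2}=\int(\Delta f)^{2}+4(n+2)\int|df|^{2}.
$$
We add these relations and use $4n|H^{+}|^{2}\geq(\Delta f)^{2}$. Since $n>1$,
we obtain $\int(\Delta f)^{2}\geq8n\int|df|^{2}$. The claim follows because
$\Delta$ is essentially self-adjoint on $C_{c}^{\infty}(M)$.
\end{proof}

\begin{thm}\label{complete}
Let $(M,Q,g)$ be a complete quaternionic-K\"ahler manifold.

(i) If $\Scal<0$, then $g$ has negative type if and only if $M$ has finite
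volume. In that case all Penrose operators have zero kernel, and
$H^{0}(Z,L)=0$ for every non-trivial holomorphic line bundle $L$.

(ii) If $\Scal=0$ and $M$ is parabolic, then $P^{D}$ has zero kernel on
$V_{2s}\otimes F$ unless $D$ is exact. If $D=\nabla^{g}+S^{du}$, the kernel is
$e^{2su}$ times the space of $\nabla^{g}$-parallel sections.
\end{thm}

\begin{proof}
(i) By (\ref{qk}), $q_{g}$ is a negative constant. Let $\varphi$ be equal to
$1$ on $M_{r}$, supported in $\overline{M_{2r}}$, with $|d\varphi|\leq1/r$.
Then $\E(\varphi)\leq r^{-2}\Vol(2r)+q_{g}\Vol(r)$. This is negative for large
$r$ if the volume is finite, and Theorem \ref{main} applies. Conversely, if
$g$ has negative type, the spectrum of $-\Delta$ meets $[0,|q_{g}|)$. By Lemma
\ref{gap}, zero is an isolated point of the spectrum, hence an eigenvalue. The
eigenfunction is constant and square integrable, so the volume is finite.

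(ii) The metric has zero type, with $\varphi_{0}=1$ and $D_{0}=\nabla^{g}$.
\end{proof}

On a compact manifold an exact co-closed $1$-form is zero, so Theorem
\ref{complete} contains the vanishing theorems of \cite{david}. In (i), neither
completeness nor finite volume can be omitted. Indeed, the twistor spaces of
quaternionic hyperbolic space and of its balls are open in $\mathbb CP^{2n+1}$.

A complex structure $J=J_{1}\in\Gamma(Q)$ is integrable if and only if
$\nabla^{g}_{JX}J=J\nabla^{g}_{X}J$ for all $X$. Equivalently, there is a
$1$-form $\theta$ such that
\begin{equation}\label{dJ}
\nabla^{g}_{X}J=\theta(J_{2}X)J_{3}-\theta(J_{3}X)J_{2}.
\end{equation}
By (\ref{S}), this says that $J$ is parallel for $\nabla^{g}-S^{\theta/2}$
(compare \cite{amp}). In particular, $J$ solves a Penrose equation.

\begin{cor}\label{cor}
A complete quaternionic-K\"ahler manifold with $\Scal<0$ and finite volume has
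no compatible complex structure, and its isometry group is finite.
\end{cor}

\begin{proof}
The first claim follows from the preceding observation. Since $\Scal\neq0$, a
Killing field $X$ preserves $Q$ and has a moment map $\mu\in\Gamma(Q)$, with
$\nabla^{g}\mu=\sum_{i}g(J_{i}X,\cdot)\otimes J_{i}$ \cite{gl}. This is a
solution of $P^{\nabla^{g}}\mu=0$, so $\mu=0$ and $X=0$. The isometry group is
also compact, because an unbounded orbit would give infinitely many disjoint
balls of equal volume.
\end{proof}

We now assume $\Scal=0$, so that $g$ is Ricci-flat and $Q$ is flat, and we
improve Theorem \ref{complete} (ii) for the Penrose operators on $Q$.

\begin{lem}\label{liouville}
Let $J$ satisfy (\ref{dJ}) on an open set and let $\lambda=|\theta|$. Then
$\Delta\log\lambda\geq-\lambda^{2}$ wherever $\lambda>0$.
\end{lem}

\begin{proof}
In a local parallel frame of $Q$, we regard $J$ as a map to the unit sphere.
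Let $\zeta=x+iy$ be its composition with a holomorphic stereographic
coordinate. Relation (\ref{dJ}) gives
$$
d\zeta\circ J=i\,d\zeta,\qquad d\zeta(J\theta^{\sharp})=0,\qquad
\sum_{a}(\nabla^{g}_{e_{a}}J)e_{a}=2J\theta^{\sharp}.
$$
Taking the divergence of the first relation, we find $\Delta\zeta=0$. That
relation also shows that $dx$ and $dy$ are orthogonal and have the same length
$\ell$. By (\ref{dJ}), $\lambda=2\ell/(1+|\zeta|^{2})$. It follows that
$\Delta\log(1+|\zeta|^{2})=\lambda^{2}$, and it remains to prove
$\Delta\log\ell\geq0$.

Choose the frame with $dx^{\sharp}=\ell e_{1}$ and $dy^{\sharp}=\ell e_{2}$.
Let $H$ and $H'$ be the Hessians of $x$ and $y$. Differentiating
$|dx|=|dy|=\ell$ and $\la dx,dy\ra=0$, we get
$$
d\ell=H(e_{1},\cdot)=H'(e_{2},\cdot),\qquad H(e_{2},\cdot)=-H'(e_{1},\cdot).
$$
Hence $H(e_{2},e_{2})=-H(e_{1},e_{1})$, and therefore
$|H|^{2}\geq2|d\ell|^{2}$. By Bochner's formula,
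$\ell^{2}\Delta\log\ell=|H|^{2}-2|d\ell|^{2}\geq0$.
\end{proof}

\begin{thm}\label{cubic}
Let $(M,Q,g)$ be a complete quaternionic-K\"ahler manifold with $\Scal=0$ and
$$
\liminf_{r\to\infty}r^{-3}\Vol(r)=0 .
$$
Let $D$ be any quaternionic connection. Then $P^{D}$ has zero kernel on $Q$
unless $D$ is exact. If $D=\nabla^{g}+S^{du}$, the kernel consists of the
sections $e^{2u}A_{0}$ with $\nabla^{g}A_{0}=0$. In particular,
$H^{0}(Z,\Theta_{D})=0$ for every self-dual non-exact $D$, and every
compatible complex structure is parallel.
\end{thm}

\begin{proof}
Let $D=\nabla^{g}+S^{\alpha}$, and let $A\in\Gamma(Q)$ be a non-zero solution.
On $U=\{A\neq0\}$ put
$$
J=A/|A|,\qquad \theta=d\log|A|-2\alpha,\qquad\lambda=|\theta| .
$$
Thus $\theta=-w$ in the notation of Proposition \ref{identity}. The eigenspace
$\{B=4\}$ of $T^{*}M\otimes Q$ consists of the tensors
$\sum_{i}(\beta\circ J_{i})\otimes J_{i}$, with $\beta\in T^{*}M$. The tensor
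$\hat DJ$ has this form and takes values in $J^{\perp}$, so it is zero. Hence
(\ref{dJ}) holds on $U$. Moreover, $\theta\in L^{2}_{\rm loc}(M)$, and
(\ref{weak}) becomes
\begin{equation}\label{one}
\int_{M}\left(\psi\lambda^{2}+\la d\psi,\theta\ra\right)=0 .
\end{equation}
With $\psi=\varphi^{2}$, the Cauchy--Schwarz inequality gives
$\int\varphi^{2}\lambda^{2}\leq4\int|d\varphi|^{2}$. Consequently
\begin{equation}\label{hardy}
\int_{M_{2r}}\lambda^{2}\leq r^{-2}\Vol(4r),\qquad
\int_{M_{2r}}\lambda\leq r^{-1}\Vol(4r).
\end{equation}

Put $v=\lambda|A|$. Since $DA$ also lies in $\{B=4\}$, we have
$|DA|^{2}=3\left|d|A|\right|^{2}$ on $U$. So
$$
v^{2}=\tfrac13|DA|^{2}-2\la d|A|^{2},\alpha\ra+4|A|^{2}|\alpha|^{2}
$$
extends smoothly to $M$. On $M'=\{v>0\}$ consider the smooth form
$Y=d\log v-2\alpha$. On $M'\cap U$ we have $Y=d\log\lambda+\theta$ and
$\dv\theta=\lambda^{2}$, so $\dv Y\geq0$ there by Lemma \ref{liouville}. As $U$
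is dense, $\dv Y\geq0$ on all of $M'$. Together with (\ref{one}), this gives
\begin{equation}\label{two}
\int_{M}\left(\psi\lambda^{2}+\la d\psi,Y+\theta\ra\right)\leq0
\end{equation}
for every test function $\psi\geq0$ supported in $M'$.

We test (\ref{two}) against a function of $\lambda$, in the manner of
\cite{farina}. The function $h=v/(v+|A|)$ is locally Lipschitz on $M'$, and
almost everywhere
$$
h=\frac{\lambda}{1+\lambda},\qquad dh=h(1-h)(Y-\theta).
$$
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. Put $\chi_{\varepsilon}=\chi(v/\varepsilon)$. Then
$d\chi_{\varepsilon}=t_{\varepsilon}(Y+2\alpha)$, where the functions
$t_{\varepsilon}=(v/\varepsilon)\chi'(v/\varepsilon)\geq0$ are uniformly
bounded and tend to zero pointwise. For $\psi=\varphi^{2}h\chi_{\varepsilon}$,
inequality (\ref{two}) reads
\begin{align*}
\int\chi_{\varepsilon}\varphi^{2}h^{2}\lambda^{2}\leq
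&-\int\chi_{\varepsilon}\left(\varphi^{2}h(1-h)|Y|^{2}+2\varphi h\la d\varphi,Y\ra\right)
-2\int\chi_{\varepsilon}\varphi h\la d\varphi,\theta\ra\\
&-\int t_{\varepsilon}\varphi^{2}h\la Y+2\alpha,Y+\theta\ra .
\end{align*}
Completing the square and using $h/(1-h)=\lambda$, we bound the first term on
the right by $\int\lambda|d\varphi|^{2}$. As $h\leq\lambda$, the second is at
most $2\int|\varphi||d\varphi|\lambda^{2}$. The third is at most
$\frac14\int t_{\varepsilon}\varphi^{2}|2\alpha-\theta|^{2}$, which tends to
zero by dominated convergence. Since $\lambda=0$ almost everywhere outside
$M'$, we obtain
$$
\int_{M}\frac{\varphi^{2}\lambda^{4}}{(1+\lambda)^{2}}\leq
\int_{M}\left(\lambda|d\varphi|^{2}+2|\varphi||d\varphi|\lambda^{2}\right).
$$
Take $0\leq\varphi\leq1$, equal to $1$ on $M_{r}$ and to $0$ outside $M_{2r}$,
with $|d\varphi|\leq1/r$. By (\ref{hardy}),
$$
\int_{M_{r}}\frac{\lambda^{4}}{(1+\lambda)^{2}}\leq\frac{3\Vol(4r)}{r^{3}} .
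$$
Our hypothesis now implies $\theta=0$. Thus $d\log|A|=2\alpha$, and $U=M$ as in
the proof of Theorem \ref{main}. So $\alpha=du$ and $A=e^{2u}J$, where
$u=\frac12\log|A|$, and $J$ is parallel by (\ref{dJ}). The converse follows
from Lemma \ref{gauge}. The last assertions follow from Proposition
\ref{penrose} and the observation after (\ref{dJ}).
\end{proof}

{\bf Remark:} The volume hypothesis is optimal in every dimension. On flat
$\mathbb H^{n}$, take a constant covector $\beta\neq0$ and linear functions
$x_{i}$ with $dx_{i}=\beta\circ J_{i}$. Then $A=\sum_{i}x_{i}J_{i}$ is a
non-parallel solution of $P^{\nabla^{g}}A=0$. It descends to the quotient by a
lattice in $\{x_{1}=x_{2}=x_{3}=0\}$. This quotient is
$\mathbb R^{3}\times T^{4n-3}$, and has $\Vol(r)\sim cr^{3}$. The powers of the
corresponding section of $\Theta$ show that Theorem \ref{complete} (ii) fails
under cubic growth for every $s$. For $s\geq2$, or for non-trivial $F$, we do
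not know whether parabolicity can be replaced by the hypothesis of Theorem
\ref{cubic}.

\section{A finiteness theorem}\label{sfinite}

Without a sign condition there can be sections, as on $\mathbb HP^{n}$. We show
that they occur only for exceptional holomorphic structures. The first lemma
implies that $Z$ is balanced. For self-dual $4$-manifolds and for hypercomplex
manifolds, balanced metrics were constructed in \cite{mich} and \cite{tomberg}.

\begin{lem}\label{form}
If $M$ is compact, then $Z$ has a closed positive definite $(2n,2n)$-form
$\Phi$ which is Poincar\'e dual to the twistor lines.
\end{lem}

\begin{proof}
Fix $p\in M$. By Kodaira's theorem \cite{kodaira}, $Z_{p}=C_{0}$ belongs to a
complete family $(C_{t})_{t\in T}$ of rational curves with normal bundle
$\mathcal N$, where $T$ is a ball. Let $a$ and $b$ be the projections of
$\{(t,z):z\in C_{t}\}$ to $T$ and $Z$. Since $\mathcal N$ is generated by its
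sections, $b$ is a submersion. Choose a compactly supported form $\nu\geq0$ of
top degree on $T$, with integral one and positive at $0$. Then
$\Phi_{p}=b_{*}a^{*}\nu$ is a smooth closed semi-positive $(2n,2n)$-form. As a
current, it is the $\nu$-average of the curves $C_{t}$.

The sections of $\mathcal N$ which vanish at $z\in Z_{p}$ have arbitrary first
derivative at $z$. So the tangent lines at $z$ of the nearby curves through $z$
fill an open set of directions. Hence $\Phi_{p}$ is positive definite near
$Z_{p}$. We take for $\Phi$ the average of finitely many such forms.
\end{proof}

\begin{thm}\label{finite}
Let $(M,Q)$ be any compact quaternionic manifold. For each integer $k$, only
finitely many holomorphic line bundles of degree $k$ on $Z$, up to
isomorphism, have a non-zero section. In particular, for each $s$, all but
finitely many equivalence classes of holomorphic structures of $\Theta^{s}$
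have no non-zero sections.
\end{thm}

\begin{proof}
Let $\Sigma\subset\Pic(Z)$ be the set of these bundles. Let $c(L)$ be the first
Chern class of $L$ in the finite-dimensional real Bott--Chern space
$H^{1,1}_{BC}(Z,\mathbb R)$. If $X$ is the divisor of a section of
$L\in\Sigma$, then $\int_{X}\Phi=k$ by Lemma \ref{form}. So the positive
currents $[X]$ have bounded mass, and lie in a weakly compact set. They
represent the classes $c(L)$, hence $c(\Sigma)$ is bounded. In particular,
$\Sigma$ meets only finitely many cosets of
$$
\Pic^{0}(Z)=H^{1}(Z,\mathcal O)/\Lambda,\qquad\Lambda=H^{1}(Z,2\pi i\mathbb Z).
$$

The cotangent bundle of $Z$ is negative on each twistor line, so $Z$ has no
holomorphic $1$-forms. Therefore $H^{1}(Z,\mathbb C)\to H^{1}(Z,\mathcal O)$ is
injective, and a basis of $\Lambda$ is linearly independent over $\mathbb C$.
It follows that $\Pic^{0}(Z)\cong(\mathbb C^{*})^{b_{1}(M)}\times\mathbb C^{m}$
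for some $m$. This is a Stein manifold.

On $\Pic^{0}(Z)$, the map $c$ is induced by the real linear map
$[a]\mapsto\frac{i}{2\pi}[\partial a-\bar\partial\bar a]$, where $a$ is a
$\bar\partial$-closed $(0,1)$-form. If the image of $[a]$ is zero, we can change
$a$ by a $\bar\partial$-exact form so that $a-\bar a$ is closed. So the kernel
of this linear map is the real span of $\Lambda$, and $c$ is proper on each
coset.

By Grauert's semicontinuity theorem \cite[Chapter III]{banica}, the part of
$\Sigma$ in each coset is a closed analytic subset. By what we have proved, it
is compact. A compact analytic subset of a Stein manifold is finite.
\end{proof}

The holomorphic structures defined by closed connections differ from each other
by flat line bundles. For flat twists, the usual count of jets along a twistor
line gives an explicit bound, which does not require compactness.

\begin{prop}\label{count}
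Let $(M,Q)$ be any quaternionic manifold and $L$ a holomorphic line bundle of
degree $k\geq0$ on $Z$. Let $\mathbb C_{\tau}$ be the flat line bundle of a
character $\tau:\pi_{1}(M)\to\mathbb C^{*}$. Then
$$
\sum_{\tau}\dim H^{0}(Z,L\otimes\mathbb C_{\tau})\leq\binom{2n+k+1}{k}.
$$
In particular, $H^{0}(Z,\Theta_{D}^{s})\neq0$ for at most
$\binom{2n+2s+1}{2s}$ equivalence classes of closed connections $D$.
\end{prop}

\begin{proof}
Let $\tilde Z$ be the twistor space of the universal cover of $M$. The spaces
in the sum are eigenspaces of $\pi_{1}(M)$ in $H^{0}(\tilde Z,L)$, for distinct
characters. We filter $H^{0}(\tilde Z,L)$ by the order of vanishing along a
twistor line. The $j$-th quotient injects into
$H^{0}(\mathbb CP^{1},\mathcal O(k)\otimes S^{j}\mathcal N^{*})$. Hence
$$
\dim H^{0}(\tilde Z,L)\leq\sum_{j=0}^{k}(k-j+1)\binom{2n+j-1}{j}
=\binom{2n+k+1}{k}.
$$
Finally, inequivalent closed connections give distinct positive characters, by
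the proof of Lemma \ref{bundles}.
\end{proof}

{\bf Remark:} The bound on the sum is attained by $\mathbb HP^{n}$. For
$L=\Theta^{s}$ it is also attained by the Hopf manifold obtained from
$\mathbb H^{n}\setminus\{0\}\subset\mathbb HP^{n}$ and the transformation
$\mathrm{diag}(\mu_{0},\dots,\mu_{n})$, where $\mu_{i}\in\mathbb C^{*}$ and
$|\mu_{i}|<|\mu_{0}|$ for $i\geq1$. Indeed, every monomial of degree $2s$ on
$\mathbb C^{2n+2}$ is an eigenvector. For generic $\mu_{i}$ the eigenvalues are
distinct, so exactly $\binom{2n+2s+1}{2s}$ flat twists of $\Theta^{s}$ have
sections.

\end{document}
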